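\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\g}{{\mathfrak g}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\DeclareMathOperator{\sgn}{sgn}

\title{Parallel Sections and the Integrability\\
of Cartan Connections on Lie Groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Cartan connection $D$ on a Lie groupoid $G$ induces a connection $\nabla$ on
the Lie algebroid of $G$. A theorem of Blaom relates the flatness of $\nabla$
to the set $G^D$ of arrows at which $D$ is integrable. We give a short proof,
based on the fact that $\nabla$-parallel sections exponentiate to bisections
tangent to $D$. One clause of the published statement, that $G^D$ is closed
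when $\nabla$ is flat, is false for smooth groupoids, even compact or connected
ones. We give counterexamples, prove all the other assertions in full
generality, and prove this clause for source-connected, transitive and
real-analytic groupoids.
\end{abstract}

\section{Introduction}

This article gives an elementary proof, and a correction, of the main theorem
of~\cite{Blaom}. We assume only the basic definitions concerning Lie groupoids
and their bisections, for which see~\cite{Mackenzie}.

\subsection{Cartan connections on Lie groupoids}

Throughout, $G$ is a Lie groupoid over a connected $n$-manifold $M\subset G$,
with source $\alpha$ and target $\beta$. The product $gh$ is defined when
$\alpha(g)=\beta(h)$. As usual, $M$ and the source fibres are Hausdorff but $G$
need not be. We write $G^0$ for the union, over all $m\in M$, of the connected
component of $m$ in $\alpha^{-1}(m)$.

A \emph{local bisection} is a local section $b$ of $\alpha$ such that
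$\beta\circ b$ is a diffeomorphism onto an open set. One-jets of local
bisections form a Lie groupoid $J^1G$ over $M$. A \emph{Cartan connection} is a
Lie groupoid morphism $S\colon G\to J^1G$ that is a section of the projection
$J^1G\to G$. If $S(g)=J^1_mb$, put $D(g)=T_mb\,(T_mM)$. The $n$-plane field
$D$ is complementary to both $\ker T\alpha$ and $\ker T\beta$. It determines
$S$, and is also called a Cartan connection.

\subsection{The infinitesimal connection}\label{inf}

Let $\g=\ker T\alpha|_M$ be the Lie algebroid of $G$. A local section $X$ of
$\g$ extends to a right-invariant vector field
$X^{\mathrm R}(g)=TR_g\cdot X(\beta(g))$. We denote by $\exp(tX)(m)$ the
integral curve of $X^{\mathrm R}$ starting at $m\in M$. The Lie algebroid of
$J^1G$ is identified with $J^1\g$ by
\begin{equation}\label{ident}
 J^1_mX=\frac{d}{dt}J^1_m\exp(tX)\Big|_{t=0}.
\end{equation}
The derivative of $S$ is then a splitting $s\colon\g\to J^1\g$, and the
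\emph{infinitesimal Cartan connection} $\nabla$ is the linear connection on
$\g$ defined by
\begin{equation}\label{nabla}
 sX=J^1X+\nabla X.
\end{equation}
Here $T^*M\otimes\g$ is embedded in $J^1\g$ by
$df\otimes X\mapsto fJ^1X-J^1(fX)$. These are the definitions
of~\cite{Blaom06,Blaom}.

\subsection{The main theorem}

Let $G^D$ be the set of arrows lying on some $n$-dimensional integral manifold
of $D$.

\begin{Theorem}\label{main}
Let $D$ be a Cartan connection on $G$.
\begin{enumerate}\itemsep=0pt
\item[$(1)$] If $D$ is involutive near $M$, then $\nabla$ is flat.
\item[$(2)$] $G^D$ is a wide subgroupoid of $G$. If $\nabla$ is flat, then
$G^D$ is open, $D$ is involutive on $G^D$, and $G^D$ meets every source fibre
in a union of connected components of that fibre. In particular,
$G^0\subset G^D$.
\item[$(3)$] If $\nabla$ is flat, then $G^D$ is a union of connected components
of $G$ in each of the following cases: {\rm (a)}~$G$ is source-connected;
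{\rm (b)}~the anchor of $\g$ is surjective, as for a transitive Lie groupoid;
{\rm (c)}~$G$ and $S$ are real-analytic.
\end{enumerate}
\end{Theorem}

\begin{Corollary}\label{cor}
On a source-connected Lie groupoid, $D$ is involutive if and only if $\nabla$
is flat.
\end{Corollary}

\subsection{The failure of closedness}

Theorem~1.2 of~\cite{Blaom} asserts (1), that $G^D$ is a wide subgroupoid, and
that for flat $\nabla$ it is a union of connected components of $G$ containing
$G^0$. Theorem~\ref{main} contains all of this with one exception: we prove
that $G^D$ is \emph{closed} only under one of the hypotheses (a)--(c). The
unrestricted claim cannot be proved, because it is false:

\begin{Theorem}\label{counter}
There are smooth Hausdorff Lie groupoids $G$, carrying Cartan connections with
$\nabla$ flat, for which $G^D$ is not closed. One can arrange either that
\begin{enumerate}\itemsep=0pt
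\item[$(1)$] $G$ is compact, or that
\item[$(2)$] $G$ is connected and $G^D=G^0\ne G$.
\end{enumerate}
\end{Theorem}

The argument for closedness in \cite[Section~5.5]{Blaom} uses the continuity
of the Frobenius tensor
\[
 \tau\in\Gamma\big(\wedge^2D^*\otimes(TG/D)\big),\qquad
 \tau(V_1,V_2)=[V_1,V_2]\bmod D.
\]
Continuity shows that $\tau$ vanishes on the closure of $G^D$. But the
vanishing of $\tau$ at a boundary point does not produce an integral manifold
through that point. For flat $\nabla$, Theorem~\ref{main}(2) and the Frobenius
theorem identify $G^D$ with the \emph{interior} of the zero set of $\tau$.

\subsection{Connections to other work}

Blaom's proof first computes the multiplication in $J^1G$, and then identifies
$\nabla$ with infinitesimal parallel translation along $D$
\cite[Sections~3 and~4]{Blaom}. It goes on to recognize $\g$ locally as an
action algebroid, and integrates a morphism from $\g$ to a Lie algebra using
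Lie's second theorem for groupoids.

Corollary~\ref{cor} is also a case of a theorem of Crainic, Salazar and
Struchiner on multiplicative distributions \cite[Theorem~3]{CSS},
\cite[Theorem~6.4.1]{Salazar}. They construct a representation of $G$, prove
that $\tau$ is a cocycle with values in it, and compute the linearization of
this cocycle. That route is also the one recalled in the recent account
\cite[Section~2]{AMS}. Bursztyn and Drummond obtain a related criterion from
their Lie theory of multiplicative tensors \cite[Proposition~6.18]{BD}. These
results cover distributions more general than Cartan connections, on
source-connected groupoids.

The proof below needs none of these constructions, and never computes a
bracket or a curvature tensor. It compares two homomorphisms,
\[
 b\mapsto J^1b\qquad\text{and}\qquad b\mapsto S\circ b,
\]
from local bisections of $G$ to local bisections of $J^1G$. They agree on the
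bisections tangent to $D$, and by \eqref{nabla} their derivatives agree on the
parallel sections. Since a one-parameter group is determined by its velocity,
parallel sections exponentiate to integral manifolds of $D$. The only tools
used for parts (1) and (2) of Theorem~\ref{main} are flows, the inverse
function theorem, and the Frobenius theorem (including its consequence that a
flat connection has local parallel frames).

Several ingredients have precedents. That bisections tangent to $D$ are closed
under multiplication is noted in \cite[Section~2.1]{CSS} and
\cite[Section~5.2]{Blaom}. Flows of parallel sections are used to generate
pseudogroups in \cite[Appendix~A]{Blaom12} and~\cite{Blaom16}. The closest
relative of our Lemma~\ref{key} that we know is due to Jotz and Ortiz
\cite[Theorem~1]{JO}: for a multiplicative \emph{foliation}, a section is
parallel exactly when its right-invariant extension preserves the foliation.
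It is essential here that Lemma~\ref{key} does not assume involutivity. Finally,
Sections~\ref{open} and~\ref{fibres} adapt two familiar devices of Lie group
theory: coordinates of the second kind, and the proof that an open subgroup is
closed.

\section{Horizontal bisections and parallel sections}

\subsection{Horizontal bisections}\label{hor}

Local bisections are multiplied and inverted by the rules
\[
 (b_1b_2)(m)=b_1\big(\beta(b_2(m))\big)\,b_2(m),\qquad
 b^{-1}\big(\beta(b(m))\big)=b(m)^{-1}.
\]
The operation $b\mapsto J^1b$ preserves products, inverses and the identity
bisection, by the definition of $J^1G$. So does $b\mapsto S\circ b$, because
$S$ is a morphism. Call $b$ \emph{horizontal} if
\[
 J^1b=S\circ b,
\]
or equivalently if its image is an integral manifold of $D$. It follows at once
that \emph{the identity bisection is horizontal, and so are products and
inverses of horizontal bisections.}

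An $n$-dimensional integral manifold of $D$ projects by local diffeomorphisms
under both $\alpha$ and $\beta$, so it is locally the image of a bisection.
Hence $G^D$ is the union of the images of the horizontal bisections.

\subsection{Variations}

A \emph{variation} at $m_0\in M$ is a smooth map $(t,m)\mapsto b_t(m)\in G$,
defined near $(0,m_0)$, with $\alpha(b_t(m))=m$ and $b_0(m)=m$. Its
\emph{velocity} is the local section $X=\frac{d}{dt}b_t|_{t=0}$ of $\g$. An
example is $\exp(tX)$.

All statements about variations refer to a sufficiently small neighborhood of
$(0,m_0)$. With this understanding each $b_t$ is a local bisection, by the
inverse function theorem applied to $(t,m)\mapsto(t,\beta(b_t(m)))$.

If $b_t$ has velocity $X$, then $J^1b_t$ and $S\circ b_t$ are variations in
$J^1G$, and
\begin{equation}\label{vel}
 \frac{d}{dt}J^1b_t\Big|_{t=0}=J^1X,\qquad
 \frac{d}{dt}S\circ b_t\Big|_{t=0}=sX.
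\end{equation}
The second formula is the chain rule. For the first, take coordinates $(x,y)$
on $G$ in which $\alpha(x,y)=x$ and $M=\{y=0\}$, and write
$b_t(x)=(x,y_t(x))$. Then $J^1b_t$ has coordinates $(x,y_t,\partial_xy_t)$, so
its velocity has components $(0,X,\partial_xX)$, by the equality of mixed
partials. This velocity depends only on $X$. We may therefore take
$b_t=\exp(tX)$, and then the formula is~\eqref{ident}.

\subsection{The exponential of a parallel section}

\begin{Lemma}\label{key}\quad
\begin{enumerate}\itemsep=0pt
\item[$(1)$] The velocity of a variation through horizontal bisections is
parallel.
\item[$(2)$] If $X$ is parallel, then $\exp(tX)$ is a variation through
horizontal bisections.
\end{enumerate}
\end{Lemma}

\begin{proof}
By \eqref{nabla} and \eqref{vel}, the variations $J^1b_t$ and $S\circ b_t$ have
the same velocity if and only if $\nabla X=0$. This proves (1).

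For (2), let $b_t=\exp(tX)$. By right-invariance, the time-$u$ flow of
$X^{\mathrm R}$ is $g\mapsto b_u(\beta(g))\,g$, so $b_{u+t}=b_ub_t$. Hence both
$c_t=J^1b_t$ and $c_t=S\circ b_t$ satisfy
\[
 c_{u+t}(m)=c_u\big(\beta(c_t(m))\big)\,c_t(m)
\]
in $J^1G$. Both have velocity $Y=J^1X=sX$. Differentiating at $u=0$ shows that,
in either case, $t\mapsto c_t(m)$ is the integral curve starting at $m$ of the
right-invariant vector field $Y^{\mathrm R}$ on $J^1G$. By uniqueness of
integral curves, $J^1b_t=S\circ b_t$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Proof of Theorem \ref{main}(1)}

Let $m_0\in M$ and $\xi\in\g|_{m_0}$. By the Frobenius theorem there are
coordinates $(x,y)$ on $G$ near $m_0$ with $\alpha(x,y)=x$, $D=\ker dy$ and
$y(m_0)=0$. As $M$ is an integral manifold of $D$, it is given near $m_0$ by
$y=0$. So $b_t(x)=(x,\,t\,dy(\xi))$ is a variation through horizontal
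bisections. Its velocity takes the value $\xi$ at $m_0$, and is parallel by
Lemma~\ref{key}(1). The curvature of $\nabla$ therefore annihilates $\xi$.
Since $\xi$ was arbitrary, $\nabla$ is flat.

\subsection{Proof that $G^D$ is a wide subgroupoid}

This is immediate from Section~\ref{hor}: $G^D$ is the union of the images of a
class of local bisections that contains the identity and is closed under
products and inverses.

For the rest of this section $\nabla$ is flat.

\subsection{Proof that $G^D$ is open and $D$ is involutive on it}\label{open}

Let $g\in G^D$, say $g=b(m_0)$ with $b$ horizontal. Choose a frame
$X_1,\dots,X_r$ of parallel sections of $\g$ near $\beta(g)$. For $(t,m)$ near
$(0,m_0)\in\R^r\times M$, put
\[
 E(t,m)=\big(\exp(t_1X_1)\cdots\exp(t_rX_r)\,b\big)(m).
\]
By Lemma~\ref{key}(2), each $E(t,\cdot)$ is a product of horizontal
bisections, and so is horizontal. The tangent map of $E$ at $(0,m_0)$ is
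\[
 (a,v)\mapsto\sum_i a_iX_i^{\mathrm R}(g)+T_{m_0}b\cdot v,
\]
which is an isomorphism onto $\ker T_g\alpha\oplus D(g)=T_gG$. Thus $E$
restricts to a diffeomorphism onto a neighborhood of $g$, and foliates that
neighborhood by integral manifolds of $D$.

\subsection{Proof that $G^D$ is closed in each source fibre}\label{fibres}

Let $P=\alpha^{-1}(m)$. Since $G^D$ is a wide subgroupoid, the cosets
\[
 \big(G^D\cap\alpha^{-1}(\beta(g))\big)\,g,\qquad g\in P,
\]
partition $P$. They are open in $P$, because $G^D$ is open and right
translation is a diffeomorphism between source fibres. So each is also closed
in $P$. The coset of $m$ is $G^D\cap P$, which is therefore a union of
components of $P$, including that of $m$. This completes the proof of~(2).

\subsection{Proof of Theorem \ref{main}(3)}

As $G^D$ is open, it suffices to show that it is closed.

(a) Here $G=G^0\subset G^D$. Together with (1) and (2), this also proves
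Corollary~\ref{cor}.

(b) Let $g$ lie in the closure of $G^D$. Consider the map $(h,k)\mapsto hgk$,
where $h$ ranges over $G^D\cap\alpha^{-1}(\beta(g))$ and $k$ over
$G^D\cap\beta^{-1}(\alpha(g))$. At the pair of identities its tangent map has
image $\ker T_g\alpha+\ker T_g\beta$. This is all of $T_gG$, because
$T_g\beta(\ker T_g\alpha)$ is the image of the anchor at $\beta(g)$. So the
arrows $hgk$ cover a neighborhood of $g$, and one of them lies in $G^D$. Then
$g=h^{-1}(hgk)k^{-1}\in G^D$.

(c) The tensor $\tau$ is analytic, and vanishes on the open set $G^D$ by (2).
It therefore vanishes on every component of $G$ that meets $G^D$. By the
Frobenius theorem, such a component lies in $G^D$. \qed

\section{Proof of Theorem \ref{counter}}

\subsection{A compact example}

Let $M=\R^2/\Z^2$, and let $\lambda$ be a one-form on $M$ that is supported in
a small disc and is not closed. Write elements of $\mathrm O(2)$ as pairs
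$(z,\epsilon)\in\R/\Z\times\{\pm1\}$, with
\[
 (z_1,\epsilon_1)(z_2,\epsilon_2)=(z_1+\epsilon_1z_2,\ \epsilon_1\epsilon_2).
\]
Let $G=\mathrm O(2)\times M$ be the trivial bundle of groups. A one-jet of a
bisection through $(z,\epsilon,m)$ is specified by the covector
$p=dz\in T_m^*M$, and the product of two jets has covector
$p_1+\epsilon_1p_2$. Define $S$ by $p=(1-\epsilon)\lambda(m)$. This is a
morphism, since
\[
 (1-\epsilon_1)+\epsilon_1(1-\epsilon_2)=1-\epsilon_1\epsilon_2.
\]

On the component $\epsilon=1$ we have $D=\ker dz$, so $\nabla$ is flat by
Theorem~\ref{main}(1). In the component $\epsilon=-1$, the horizontal
bisections are the local solutions of $dz=2\lambda$. So $(z,-1,m)\in G^D$
exactly when $d\lambda$ vanishes near $m$. These arrows form a non-empty,
proper, open subset of a connected component, and $G^D$ is not closed.

\subsection{A connected example}

Let $f(x)=e^{-1/x}$ for $x>0$ and $f(x)=0$ for $x\le0$. Put
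\[
 M=\{(x,y,w)\in\R^3 : x<0\ \text{or}\ w\ne0\},\qquad F(x,y,w)=\sgn(w)f(x).
\]
The open set $M$ is connected. The function $F$ is smooth on $M$, because it
vanishes near every point of $M$ with $w=0$. With $e_3=(0,0,1)$, let
\[
 G=\{(a,z,m)\in\R^2\times M : m+ae_3\in M\},
\]
where $(a,z,m)$ is an arrow from $m$ to $m+ae_3$, and multiplication adds the
coordinates $(a,z)$. Then $G$ is open in $\R^5$. It is connected, since
decreasing $x$ carries any arrow, within $G$, into the half-space
$\{x<0\}\subset G$. Inspecting the source fibres, we find
\[
 G^0=\{x<0\}\cup\{w(w+a)>0\},
\]
which is an open, proper subset of $G$.

A local bisection is given by a pair of functions $(a,z)$ on an open subset of
$M$. Define $S(g)$ to be the one-jet through $g$ with
\[
 da=0,\qquad dz=\big(F(\beta(g))-F(\alpha(g))\big)\,dy.
\]
Since $da=0$, each such jet acts on $TM=M\times\R^3$ as the identity of $\R^3$.
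When two of them are multiplied, their covectors $da$ and $dz$ therefore add.
The coefficients of $dy$ telescope, so $S$ is a Cartan connection.

On $G^0$ we have $F\circ\beta=F\circ\alpha$, so $D=\ker da\cap\ker dz$ there.
Hence $G^0\subset G^D$, and $\nabla$ is flat by Theorem~\ref{main}(1). An arrow
outside $G^0$ has $x\ge0$ and $w(w+a)<0$. A horizontal bisection through it
would satisfy $dz=\pm2f(x)\,dy$, with a fixed sign, near its source. This would
force $f'$ to vanish on a neighborhood of a point $x\ge0$, which it does not.
So $G^D=G^0$, a non-empty, proper, open subset of the connected manifold $G$.
\qed

\end{document}
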